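\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cond}{cond}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\gerd}{\mathfrak d}
\newcommand{\gerf}{\mathfrak f}
\newcommand{\gerp}{\mathfrak p}
\newcommand{\gerq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
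\newcommand{\Ucl}{U^{\rm cl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Siegel lifts and Heegner points]{Saito-Kurokawa lifts, Yoshida lifts and Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with multiplicative reduction at an odd prime $p$. When the conductor is odd, squarefree and composite, Longo and Nicole showed that the weight derivatives of certain Fourier coefficients of the $\Lambda$-adic Saito-Kurokawa lift of $E$ are logarithms of global points $Q_T$. We prove this for every conductor and for lifts of arbitrary tame level and index, and we compute the height of $Q_T$. For the family of Longo and Nicole we determine exactly when $Q_T$ vanishes. We also extend the theorem to Yoshida lifts, where the points are defined over ring class fields and satisfy an analogue of B\"ocherer's formula for central derivatives.
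\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of the Saito-Kurokawa lift of an elliptic curve $E/\Q$ are, up to elementary factors, square roots of central values of quadratic twists of $L(E,s)$. They say nothing about the twists with root number $-1$. Longo and Nicole \cite{LN}, building on Darmon-Tornar\'\i a \cite{DT}, reached these twists by moving the weight $p$-adically: the derivative of a suitable coefficient is the logarithm of a global point. Their theorem concerns one family of lifts, for $E$ of odd, squarefree and composite conductor. It does not give the size of the point, and its non-vanishing criterion involves an integer $n_T$ whose vanishing is left open.

In this paper we remove the restrictions on the conductor and on the family, compute the height of the point, and find all the zeros of $n_T$. We then leave the Maa\ss\ space and treat the Siegel modular forms attached to a product of two elliptic curves.

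Let $E$ have conductor $Np$, where $p$ is an odd prime and $N\geq1$ is \emph{any} integer prime to $p$. Let $f=\sum a_nq^n$ be its newform and $\sum a_n(k)q^n$ the Hida family through $f$, defined for $k$ in a small disc $U\subset\Z_p$ around $2$. Let $\Ucl$ be the set of integers $k>2$ in $U$ with $k\equiv2\bmod 2(p-1)$. For $k\in\Ucl$ the family specializes to the ordinary $p$-stabilization of a newform $f_k$ of level $N$, and we put $f_2=f$. Fix an isomorphism $\C\simeq\C_p$. Let $\Phi_{\rm Tate}:\C_p^\times/q_E^\Z\to E(\C_p)$ be Tate's uniformization and $\log_E=\log_{q_E}\circ\,\Phi_{\rm Tate}^{-1}$. Let $\hat h$ be the N\'eron-Tate height on $E(\bar\Q)$, normalized as in the Birch and Swinnerton-Dyer conjecture over $\Q$.

In Section \ref{sec2} we define the \emph{Saito-Kurokawa families}
\[\mathcal F_\infty(k)=\sum_{T>0}A_T(k)q^T\]
through $f$, of tame level $M$ and index $m$. For $m=1$ their members live on $\Gamma_0^2(Mp)$. For $M=1$ they are $p$-stabilized Gritsenko lifts, which is the paramodular case raised in the introduction of \cite{LN}. Write $D_T=\det(2T)$ and $-D_T=\gerd_T\gerf_T^2$ with $\gerd_T$ fundamental. Let $K_T=\Q(\sqrt{\gerd_T})$, with quadratic character $\chi_T$, and put
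\[L(\SK(f),\chi_T,s)=L(\chi_T,s)L(\chi_T,s-1)L(E,\chi_T,s).\]
We say that $T$ is of \emph{type II} if $\chi_T(p)=a_p$ and $L(E,\chi_T,s)$ has root number $-1$. We do not ask that $T$ be primitive or that $\gerd_T$ be prime to $N$. Every such $T$ has \emph{companions} $T'$ (Definition \ref{companion}). These agree with $T$ at the bad primes other than $p$, and satisfy $\chi_{T'}(p)=-a_p$ and $L(E,\chi_{T'},1)\neq0$.

\begin{thm}\label{main}
Let $\mathcal F_\infty$ be a Saito-Kurokawa family through $f$ and let $T$ be of type II. Then $A_T(2)=0$, and there is a unique $Q_T\in E(K_T)^-\otimes\Q$ with
\[\frac{\partial}{\partial k}A_T(k)_{|k=2}=\log_E(Q_T).\]
For every companion $T'$ of $T$,
\begin{equation}\label{height}
\hat h(Q_T)=\frac{A_{T'}(2)^2}{8\ord_p(q_E)}\cdot\frac{\sqrt{|\gerd_T|}\,L'(E,\chi_T,1)}{\sqrt{|\gerd_{T'}|}\,L(E,\chi_{T'},1)}.
\end{equation}
In particular, $Q_T\neq0$ if and only if $L'(\SK(f),\chi_T,1)\neq0$ and $A_{T'}(2)\neq0$.
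\end{thm}

For every $E$ and every discriminant of type II there is a family in which $A_{T'}(2)\neq0$ occurs (Proposition \ref{exist}). For the normalized coefficients $\widetilde A_T(k)$ of \cite{LN}, recalled in Section \ref{sec3}, the result is completely explicit. Let $w_\ell$ denote the Atkin-Lehner signs of $f$ and $c(T)$ the content of $T$.

\begin{thm}\label{main2}
Let $N\geq1$ be odd and squarefree, and let $\gerd_0$ be the discriminant used to normalize $\widetilde A_T(k)$. If $\chi_T(p)=a_p$ and $\chi_T(\ell)=w_\ell$ for all $\ell\mid N$, then
\[\hat h(Q_T)=\frac{n_T^2}{8\ord_p(q_E)}\cdot\frac{\sqrt{|\gerd_T|}\,L'(E,\chi_T,1)}{\sqrt{|\gerd_0|}\,L(E,\chi_{\gerd_0},1)}.\]
The integer $n_T$ is zero if and only if some prime $\ell\mid\gerf_T$ with $\ell\nmid Np$ falls under one of the cases of Theorem \ref{zeros}. For $\ell\geq7$, with $s=\ord_\ell c(T)$ and $t=\ord_\ell\gerf_T$, these cases are:
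\begin{enumerate}
\item $a_\ell=\chi_T(\ell)\neq0$, $s=0$ and $t=1$;
\item $a_\ell=\chi_T(\ell)=0$, $s=0$ and $t$ is odd;
\item $a_\ell=0$, $\chi_T(\ell)=-1$, $s$ is odd and $t$ is even.
\end{enumerate}
\end{thm}

This settles the question in \cite[Remark 3.5]{LN}. It also shows that, for every such $E$, primitivity of $T$ does not suffice for the criterion stated in \cite[Theorem 1.1]{LN}; see Remark \ref{primitive}.

For the third result, suppose that $N=N^+N^-$ with $(N^+,N^-)=1$, where $N^-$ is a product of an odd number of distinct primes. Let $E'/\Q$ be an elliptic curve of conductor $N$ with the same Atkin-Lehner signs as $E$ at the primes dividing $N$. For $k\in\Ucl$ let $Y_k=\sum Y_T(k)q^T$ be the Yoshida lift of $f_k$ and $E'$, normalized as in \S\ref{yoshida}. Let $K$ be an imaginary quadratic field in which the primes dividing $N^+$ split and those dividing $N^-p$ are inert. Let $\cO\subset K$ be an order of discriminant $-D$ prime to $Np$, with ring class field $H$. For a character $\chi$ of $\Pic(\cO)$, the twisted spinor $L$-function in weight two is
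\[L(Y,\chi,s)=L(E/K,\chi,s)L(E'/K,\chi,s).\]

\begin{thm}\label{main3}
If $D_T=D$, then $Y_T(k)$ extends to an analytic function on $U$ vanishing at $2$, and there is $Q_T\in E(H)\otimes\Q$ with $\frac{\partial}{\partial k}Y_T(k)_{|k=2}=\log_E(Q_T)$. There is a constant $C>0$, independent of $K$ and $\cO$, such that for every primitive character $\chi$ of $\Pic(\cO)$
\[\hat h\Big(\sum_{T\in\Pic(\cO)}\chi(T)Q_T\Big)=C\,e_\chi\,|\cO^\times|^2\,D\,L'(Y,\chi,1).\]
Here $T$ runs over the ${\rm SL}_2(\Z)$-classes of primitive matrices with $D_T=D$, the height is extended as a Hermitian form, and $e_\chi$ is $2$ if $\chi^2=1$ and $1$ otherwise.
\end{thm}

The link between weight derivatives and Heegner points is due to Bertolini and Darmon \cite{BD2,BD3}, who need a second prime of multiplicative reduction. Mok \cite{Mo1,Mo2} removed that hypothesis from their theorems by base change to a real quadratic field. We use his idea, and the bare existence of $Q_T$ in Theorem \ref{main} could also be deduced from \cite{Mo2} and Proposition \ref{compare}. In the presence of a second multiplicative prime, the constant in the formula of \cite{BD2} was determined by Disegni \cite{Di}. Here we obtain the constant and its square class together, by rewriting an auxiliary Hilbert $L$-value in terms of geodesic integrals twisted by a quartic character. For other work on the half-integral weight side, see Ramsey \cite{Ra}, Casazza-de Vera-Piquero \cite{CV} and Beneish-Darmon-Gehrmann-Roset \cite{BDGR}. The factorization of Bessel periods of Yoshida lifts used in \S\ref{yoshida} is known; see \cite{HN}. We do not treat $p=2$, and \eqref{height} determines $Q_T$ only up to sign.

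\section{The $\Lambda$-adic Saito-Kurokawa lifting in arbitrary level}\label{sec2}

In this section we define the families, compare their coefficients at $T$ and at a companion, and show that there are enough of them.

Write $U=2+p^{\kappa}\Z_p$ and $\Lambda=\Z_p[\![(k-2)/p^{\kappa-1}]\!]$. We enlarge $\kappa$ when necessary, so that in particular $a_n(k)\in\Lambda$. \emph{Analytic} means lying in $\Lambda[1/p]$. Put $\alpha(k)=a_p(k)$. For $d\in\Z_p^\times$ the function $d^{k/2-1}$ on $\Ucl$ extends analytically to $U$, and we keep the same notation for the extension. Limits as $k\to2$ are $p$-adic and taken along $\Ucl$, so that $p^{k/2}\to0$.

Fix $m,M\geq1$ prime to $p$ such that every prime factor of $N$ divides $mM$. Let $J_k(M)$ be the space of Jacobi cusp forms of weight $k/2+1$ and index $m$ on $\Gamma_0(M)$. We write the coefficient of $q^n\zeta^r$ as $c(D,r)$, where $D=4mn-r^2$ and $r$ is taken modulo $2m$. For $\ell\nmid2mM$ the Hecke operator $T(\ell)$ replaces $c(D,r)$ by
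\[c(\ell^2D,\ell r)+\Big(\frac{-D}{\ell}\Big)\ell^{k/2-1}c(D,r)+\ell^{k-1}c(D/\ell^2,r/\ell).\]
On $J_k(Mp)$ the operator $U_p$ replaces it by $c(p^2D,pr)$. For $k\in\Ucl$, let $J_k(M)[f_k]$ be the subspace on which the $T(\ell)$ have the same eigenvalues as on $f_k$.

\begin{dfn}
A \emph{Jacobi family through $f$} is a collection of analytic functions $k\mapsto b_k(D,r)$, with rational values at $k=2$, such that for each $k\in\Ucl$
\begin{equation}\label{stab}
b_k(D,r)=\Big(1-\Big(\frac{-D}{p}\Big)\frac{p^{k/2-1}}{\alpha(k)}\Big)c_k(D,r)-\frac{p^{k-1}}{\alpha(k)}c_k(D/p^2,r/p),
\end{equation}
where the $c_k(D,r)$ are the coefficients of a form in $J_k(M)[f_k]$. For $T=\smallmat n{r/2}{r/2}{ml}>0$ with $n,r,l\in\Z$, put $c(T)=\gcd(n,r,l)$. The associated \emph{Saito-Kurokawa family} has coefficients
\begin{equation}\label{maass}
A_T(k)=\sum_{d\mid c(T),\ (d,Mp)=1}d^{k/2}\,b_k(D_T/d^2,r/d).
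\end{equation}
\end{dfn}

Formula \eqref{stab} is the ordinary $p$-stabilization, and it gives $U_pb_k=\alpha(k)b_k$. By \cite[Theorem 2.2]{CG}, for $k\in\Ucl$ the numbers \eqref{maass} are the coefficients of a Siegel cusp form of weight $k/2+1$ on the subgroup of Hecke type and level $Mp$ in the paramodular group of level $m$.

\begin{dfn}\label{companion}
Let $T$ be of type II. Let $\delta$ be the discriminant of a real quadratic field in which $p$ is inert and all other primes dividing $2mMD_T$ split, and suppose that $L(E,\chi_T\chi_\delta,1)\neq0$. Let $u^2\equiv\delta\bmod4m$. A matrix $T'$ of the above shape, with middle coefficient $r'$, is a \emph{companion} of $T$ if, for some such $\delta$ and $u$,
\[D_{T'}=\delta D_T,\qquad c(T')=c(T),\qquad r'\equiv ur\bmod 2mc(T).\]
\end{dfn}

We shall often use the theorem of Friedberg and Hoffstein \cite[Theorem B]{FH}. It concerns the quadratic twists of a cuspidal representation of ${\rm PGL}_2$ over a number field, with prescribed components at finitely many places. If one of them has root number $+1$, then infinitely many have non-zero central value. If all have root number $-1$, then infinitely many have non-zero central derivative.

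Twisting $L(E,\chi_T,s)$ by $\chi_\delta$ changes its root number, so $\delta$ exists. A companion is then obtained by taking $r'=ur$ and $l'=c(T)$. Note that $u$ is congruent modulo $2m$ to a square root of $\delta$ in $\prod_{\ell\mid2mMD_T,\,\ell\neq p}\Z_\ell^\times$. We denote this root by $u$ as well.

We now pass to half-integral weight. Let $M_1$ be prime to $p$ and divisible by $4$ and by the prime factors of $N$. Write $[d]$ for the diamond operators and $c_n(g)$ for the Fourier coefficients of $g$. For $k\in\Ucl$, let $W_k(M_1)$ be the space of cusp forms of weight $(k+1)/2$ on $\Gamma_1(M_1)$ on which $[\ell]^{-1}T(\ell^2)$ has the $\ell$-th eigenvalue of $f_k$ for all $\ell\nmid M_1$. By the theta decomposition \cite[\S5]{EZ}, a form in $J_k(M)[f_k]$ has components
\[h_r=\sum_Dc(D,r)q^D\in W_k(16m^2M),\qquad [d]^{-1}h_r=h_{dr}.\]

We use the following results of Waldspurger \cite{Wa2}; see also \cite[\S3]{BM}. The space $W_k(M_1)$ lies in the sum of finitely many cuspidal representations of the metaplectic group, each occurring once, which form the packet of $f_k$. Their components range over local packets, which are singletons where $f_k$ is unramified. For each non-trivial additive character, exactly one member of a local packet has a Whittaker functional, and this functional is unique up to scalars. Some member of the global packet has a non-zero $n$-th Fourier coefficient if and only if $L(f_k,\chi_{-n},k/2)\neq0$. The same statements hold for the packet of $f$.

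\begin{lem}\label{wald}
Let all prime factors of $n\geq1$ divide $M_1$, and let $\delta>1$ be squarefree with $\delta=u^2$ in $\prod_{\ell\mid M_1}\Z_\ell^\times$. For every $g\in W_k(M_1)$,
\[c_n(g)^2\,\delta^{(k-1)/2}L(f_k,\chi_{-n\delta},k/2)=c_{n\delta}([u]^{-1}g)^2\,L(f_k,\chi_{-n},k/2).\]
\end{lem}

\begin{proof}
If $g$ has a nebentypus, this is \cite[Corollaire 2]{Wa1} applied to $g|U(d^2)$, where $n/d^2$ is squarefree. Such $g$ span $W_k(M_1)$, so it suffices to show that the linear forms $c_n$ and $c_{n\delta}\circ[u]^{-1}$ are linearly dependent.

Consider, in each member $\tilde\pi$ of the packet, the vectors of lowest weight that are spherical outside $M_1$. They form a copy of $\bigotimes_{\ell\mid M_1}\tilde\pi_\ell$. The operator $[u]^{-1}$ is induced by an element of the diagonal torus at $M_1$, which carries the additive character of index $n\delta$ to that of index $n$. Hence the two linear forms are restrictions of Whittaker functionals for one and the same character. They vanish on all members but at most one, and on that member they are linearly dependent.
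\end{proof}

\begin{prop}\label{compare}
Let $T'$ be a companion of $T$ and put $\varepsilon_k=a_pp^{k/2-1}/\alpha(k)$. For $k\in\Ucl$,
\[(1+\varepsilon_k)^2A_T(k)^2\,\delta^{(k-1)/2}L(f_k,\chi_{T'},k/2)=(1-\varepsilon_k)^2A_{T'}(k)^2\,L(f_k,\chi_T,k/2).\]
\end{prop}

\begin{proof}
Write $D_T=p^{2j}n$ with $p\nmid n$. With $d$ as in \eqref{maass}, put
\[g(\tau)=\sum_dd^{k/2}h_{p^{-j}r/d}(d^2\tau)\in W_k(16m^2Mn).\]
From \eqref{stab} and $U_pb_k=\alpha(k)b_k$ we get
\[A_T(k)=\alpha(k)^j(1-\varepsilon_k)c_n(g),\qquad A_{T'}(k)=\alpha(k)^j(1+\varepsilon_k)c_{n\delta}([u]^{-1}g).\]
Now apply Lemma \ref{wald}.
\end{proof}

\begin{prop}\label{exist}
\begin{enumerate}
\item Let $\phi\in J_2(Mp)$ have rational coefficients and satisfy $U_p\phi=a_p\phi$ and $T(\ell)\phi=a_\ell\phi$ for $\ell\nmid2mMp$. Then $\phi$ is the value at $k=2$ of a Jacobi family through $f$.
\item Let $\gerd<0$ be a fundamental discriminant such that $\chi_\gerd(p)=a_p$ and $L(E,\chi_\gerd,s)$ has root number $-1$. There are a Saito-Kurokawa family through $f$, a matrix $T$ with $\gerd_T=\gerd$, and a companion $T'$ with $A_{T'}(2)\neq0$.
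\end{enumerate}
\end{prop}

\begin{proof}
(1) We follow the method of Wiles, used in half-integral weight by Hida \cite{Hi2}. Let $\mathcal E\equiv1\bmod p$ be a modular form of weight $p-1$ on $\Gamma_0(p)$ with rational coefficients. After scaling $\phi$, the coefficients of $\phi\,\mathcal E^{(k-2)/(2p-2)}$ lie in $\Lambda$. The limit
\[\psi_k=\lim_nU_p^{n!}\big(\phi\,\mathcal E^{(k-2)/(2p-2)}\big)\]
exists for each $k\in\Ucl$ and lies in the ordinary part of $J_k(Mp)$. The ring $\Lambda$ is compact and its elements are determined by their values on $\Ucl$. So the limit exists coefficientwise in $\Lambda$, and $\psi_2=\phi$.

Apply the Shimura lifting to the nebentypus components of the $h_r$ and twist back to trivial character. This shows that every system of eigenvalues of the semisimple operators $T(\ell)$ on the ordinary part of $J_k(Mp)$ occurs in $S_k^{\rm ord}(\Gamma_0(M_2p))$. Here $M_2$ is a multiple of $N$, prime to $p$ and independent of $k$. Choose an integral combination $\mathbf t$ of the $T(\ell)$ that separates $f$ from the other systems in $S_2^{\rm ord}(\Gamma_0(M_2p))$, and let $\lambda(k)$ be its eigenvalue on $f_k$.

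By Hida theory, the characteristic polynomial of $\mathbf t$ on $S_k^{\rm ord}(\Gamma_0(M_2p))$ is analytic in $k$. For all $k\in\Ucl\cup\{2\}$, the multiplicity $e$ of $f_k$ in this space is the number of divisors of $M_2/N$. The polynomial is therefore $(X-\lambda(k))^eR_k(X)$ with $R_2(\lambda(2))\neq0$. Put $b_k=R_k(\mathbf t)\psi_k/R_k(\lambda(k))$. Then $b_2=\phi$, and for $k\in\Ucl$ the form $b_k$ is ordinary with the eigenvalues of $f_k$.

The component at $p$ of the packet of $f_k$ is an unramified principal series. Its Iwahori-fixed vectors form a plane, spanned by the two stabilizations of the spherical vector. Only one of these is ordinary, so $b_k$ has the form \eqref{stab}.

(2) Choose $\delta$ with $p$ inert, the primes dividing $2N\gerd$ split, and $L(E,\chi_{\gerd\delta},1)\neq0$. Put $n=|\gerd|\delta$. Some $\tilde\pi$ in the packet of $f$ has a non-zero $n$-th Fourier coefficient. We choose local vectors on which the Whittaker functionals do not vanish. At infinity take the lowest weight vector, and at $\ell\nmid2Np\gerd$ the spherical vector. At $\ell\mid2N\gerd$ take any vector with non-zero functional and average it over the integral upper unipotent matrices; the result is fixed by some $\Gamma_1(\ell^j)$. Since $\chi_{\gerd\delta}(p)=-a_p$, the representation $\tilde\pi_p$ is the special representation occurring in Kohnen's newforms, and we take its Iwahori-fixed vector (see \cite[\S\S8--10]{BM}).

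We obtain an eigenform $g$ of weight $3/2$ on $\Gamma_1(M_0)\cap\Gamma_0(p)$ with $c_n(g)\neq0$ and $[p]^{-1}U(p^2)g=a_pg$, where $M_0$ has the same prime factors as $2N\gerd$. The eigenspace is defined over $\Q$, so we may take $g$ rational. Then
\[\phi=\sum_{s\in\Z,\ (s,M_0)=1}([s]^{-1}g)(\tau)\,q^{s^2}\zeta^{2M_0s}\]
is a sum of products of a form of nebentypus $\omega$ with a theta series of character $\omega^{-1}$. It is therefore a Jacobi cusp form of index $M_0^2$ on $\Gamma_0(4M_0^2p)$. Its coefficients are $c(4M_0^2j,2M_0s)=c_j([s]^{-1}g)$, so (1) applies to it. Take $T$ and $T'$ primitive, with $(D,r)$ equal to $(4M_0^2|\gerd|,2M_0s)$ and $(4M_0^2n,2M_0)$ respectively, where $us\equiv1\bmod M_0$.
\end{proof}

\section{Normalized Fourier coefficients and their zeros}\label{sec3}

In this section $N\geq1$ is odd and squarefree, $m=1$ and $M=N$. We identify Jacobi forms of index one with forms in Kohnen's plus space.

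Let $g=\sum c(D)q^D$ be Kohnen's newform attached to $f$ \cite{Ko1}. Call a fundamental discriminant $\gerd<0$ of \emph{type I} if $\chi_\gerd(\ell)=w_\ell$ for all $\ell\mid Np$. By \cite[Corollary 1 and (11)]{Ko2}, there is a constant $C_g\neq0$ such that for all $\gerd$ of type I
\begin{equation}\label{kohnen}
c(|\gerd|)^2=C_g\sqrt{|\gerd|}\,L(E,\chi_\gerd,1),\qquad c(|\gerd|n^2)=c(|\gerd|)\sum_{\substack{d\mid n\\(d,Np)=1}}\mu(d)\chi_\gerd(d)a_{n/d}.
\end{equation}
Fix $\gerd_0$ of type I with $L(E,\chi_{\gerd_0},1)\neq0$, and scale $g$ so that $c(|\gerd_0|)=1$. Deform $g$ by Proposition \ref{exist} and divide by the coefficient of index $|\gerd_0|$. We denote the coefficients of the resulting Saito-Kurokawa family by $\widetilde A_T(k)$. Since $J_k(N)[f_k]$ is a line \cite{Ko1}, for $p\nmid D_T$ these are the normalized coefficients of \cite[\S3]{LN}.

Let $\ell\nmid Np$ be prime. Put $a=a_\ell$, $\epsilon=\chi_T(\ell)$, $s=\ord_\ell c(T)$ and $t=\ord_\ell\gerf_T$, so that $0\leq s\leq t$. Define
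\[\rho_0=1,\qquad\rho_1=a-\epsilon,\qquad\rho_{j+1}=a\rho_j-\ell\rho_{j-1},\]
\[n_{T,\ell}=\sum_{i=0}^s\ell^i\rho_{t-i},\qquad n_T=\prod_{\ell\mid Np}a_\ell^{\ord_\ell\gerf_T}\prod_{\ell\nmid Np}n_{T,\ell}.\]
The first product is $\pm1$. For $p\nmid D_T$ this is the integer $n_T$ of \cite{LN}.

Let $T$ be as in Theorem \ref{main2} and let $T'$ be a companion. Then $\gerd_{T'}$ is of type I, and $n_{T'}=n_T$ because $\chi_\delta(\ell)=1$ for $\ell\mid\gerf_T$, $\ell\neq p$. By \eqref{maass} and \eqref{kohnen} we have $\widetilde A_{T'}(2)=n_Tc(|\gerd_{T'}|)$, and hence
\begin{equation}\label{normal}
\frac{\widetilde A_{T'}(2)^2}{\sqrt{|\gerd_{T'}|}\,L(E,\chi_{T'},1)}=\frac{n_T^2}{\sqrt{|\gerd_0|}\,L(E,\chi_{\gerd_0},1)}.
\end{equation}

\begin{thm}\label{zeros}
We have $n_{T,\ell}=0$ exactly in the following cases:
\begin{enumerate}
\item $a=\epsilon\neq0$ and $(s,t)=(0,1)$;
\item $a=\epsilon=0$, $s=0$ and $t$ is odd;
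\item $a=0$, $\epsilon=-1$, $s$ is odd and $t$ is even;
\item $\ell\leq5$, $a=1-\ell$, $\epsilon=1$ and $(s,t)=(1,1)$;
\item $\ell=2$, and either $a=-\epsilon\neq0$ and $(s,t)=(0,2)$, or $(a,\epsilon,s,t)=(-1,1,2,2)$, or $(a,\epsilon,s)=(0,1,2)$ and $t$ is even;
\item $\ell\leq3$, $a=\pm\ell$, and $(s,t)$ satisfies one of the conditions in the appropriate box below, the congruences being modulo $2\ell$.
\end{enumerate}
\[\begin{array}{c|l|l|l}
&\epsilon=1&\epsilon=0&\epsilon=-1\\ \hline
a=\ell&s=0,\ t\equiv-2&s=0,\ t\equiv-1&s=1,\ t\equiv0\\
&s\equiv-1,\ t\equiv-4&s\equiv-1,\ t\equiv-3&\\ \hline
a=-\ell&\ell=2,\ s=4,\ t\equiv0&s=0,\ t\equiv-1&s=0,\ t\equiv-2\\
&&s\in\{1,2\},\ t\equiv1&s\in\{1,2\},\ t\equiv0
\end{array}\]
\end{thm}

\begin{proof}
We may assume $t\geq1$. We use Hasse's bound $|a|<2\sqrt\ell$ throughout.

Suppose first that $\ell\nmid a$. Let $\alpha\in\Z_\ell^\times$ and $\beta=\ell/\alpha$ be the roots of $X^2-aX+\ell$. Then
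\[(\alpha-\beta)n_{T,\ell}=(\alpha-\epsilon)\alpha^t\sum_{i=0}^s\beta^i-(\beta-\epsilon)\beta^t\sum_{i=0}^s\alpha^i.\]
If this vanishes, then $\ell^t\mid\alpha-\epsilon$. So $\epsilon\neq0$, and $\ell^t$ divides $(\alpha-\epsilon)(\beta-\epsilon)=\ell+1-\epsilon a$, a positive integer smaller than $(\sqrt\ell+1)^2$. Hence either $t=1$, or $\ell=t=2$ and $a=-\epsilon$. In the first case $n_{T,\ell}$ equals $a-\epsilon$, $a-\epsilon+\ell$ for $s=0,1$. In the second it equals $0$, $-4\epsilon$, $4-4\epsilon$ for $s=0,1,2$. This gives (1), (4) and the first two alternatives of (5).

Suppose now that $\ell\mid a$. Put $\rho_{-1}=\epsilon/\ell$ and $x_j=\ell^{1-j}(\rho_j-\rho_{j-1})$. Then
\[x_0=\ell-\epsilon,\qquad x_1=a-\epsilon-1,\qquad\ell x_{j+1}=ax_j-x_{j-1},\]
and $x_j-x_{j+1}=(\ell+1-a)\ell^{-j}\rho_j$. Summing over $t-s\leq j\leq t$ gives
\[n_{T,\ell}=0\iff x_{t-s}=x_{t+1}.\]

If $a=0$, then $x_{j+2}=-x_j/\ell$. For $\epsilon=-1$ the only repeated value is $0$, taken at odd indices, which gives (3). For $\epsilon=0$ the repetitions are $x_1=x_2$ and its shifts by even integers, which gives (2). For $\epsilon=1$ the ratio $x_1/x_0=-2/(\ell-1)$ is a power of $-\ell$ only if $\ell=2$. Then $x_0=x_3$, which gives the last alternative of (5).

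In the remaining cases $\ell\leq3$ and $a=\pm\ell$. Then $x_{j+2\ell}=-\ell^{-\ell}x_j$, and the first $2\ell$ terms are as follows.
\[\renewcommand{\arraystretch}{1.25}\begin{array}{cc|l|l}
a&\epsilon&\ell=2&\ell=3\\ \hline
\ell&1&1,\,0,\,-\frac12,\,-\frac12&2,\,1,\,\frac13,\,0,\,-\frac19,\,-\frac19\\
\ell&0&2,\,1,\,0,\,-\frac12&3,\,2,\,1,\,\frac13,\,0,\,-\frac19\\
\ell&-1&3,\,2,\,\frac12,\,-\frac12&4,\,3,\,\frac53,\,\frac23,\,\frac19,\,-\frac19\\
-\ell&1&1,\,-4,\,\frac72,\,-\frac32&2,\,-5,\,\frac{13}3,\,-\frac83,\,\frac{11}9,\,-\frac13\\
-\ell&0&2,\,-3,\,2,\,-\frac12&3,\,-4,\,3,\,-\frac53,\,\frac23,\,-\frac19\\
-\ell&-1&3,\,-2,\,\frac12,\,\frac12&4,\,-3,\,\frac53,\,-\frac23,\,\frac19,\,\frac19
\end{array}\]
A repetition comes either from a zero entry or from two entries of the same list whose ratio is a power of $-\ell^\ell$. Reading these off gives (6).
\end{proof}

\section{Global points on elliptic curves}\label{sec4}

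In this section we express weight derivatives on a definite quaternion algebra through CM points, and then apply the result to the two liftings.

\subsection{Global points associated to quaternionic families}\label{quat}

The results of this subsection are in substance those of \cite{BD2} and \cite{Mo1}. We prove them in the form we need, using principal series as in Gehrmann-Rosso \cite{GR}.

Let $F$ be either $\Q$ or a real quadratic field in which $p$ is inert and the prime factors of $N$ split. Let $B/F$ be a totally definite quaternion algebra with an Eichler order $R$ of reduced discriminant $N$. If $F\neq\Q$ we take $B$ split at all finite places. Let $\cO_p$ be the ring of integers of $F_p$, identify $R_p$ with ${\rm M}_2(\cO_p)$, and put $Z=\hat B^\times/B_p^\times\hat R^\times$. For $k\in\Ucl\cup\{2\}$ let $\Pi_k$ be the transfer to $B^\times$ of the base change of $f_k$. Its Hecke eigenvalues $a_v(k)$, for $v\nmid Np$, lie in $\Lambda$.

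Let $\eta:F_p^\times\to\Lambda^\times$ be the composite of $\Nm=\Nm_{F_p/\Q_p}$ with the character $p^iu\mapsto\alpha(k)^iu^{k/2-1}$ of $\Q_p^\times$, where $u\in\Z_p^\times$. Let $I$ be the module of continuous functions $\varphi:F_p^2\setminus\{0\}\to\Lambda$ with $\varphi(tw)=\eta(t)^2\varphi(w)$. The group ${\rm PGL}_2(F_p)$ acts on it by
\[(g\varphi)(w)=\eta(\det g)\varphi(g^{-1}w).\]
A subscript $k$ denotes specialization; thus $I_2$ consists of functions on $\mathbb P^1(F_p)$.

A \emph{$\Lambda$-adic form} is a $B^\times$-equivariant, $\hat F^\times$-invariant map $\mu:Z\to\Hom_\Lambda(I,\Lambda)[1/p]$. For $g\in\hat B^\times$ with image $z\in Z$, write $\mu(g)(\varphi)=\mu(z)(g_p\varphi)$. Let $k\in\Ucl$, and let $P$ be a polynomial function on $F_p^2$ that is homogeneous of degree $k-2$ in each embedding of $F_p$. Let $\tilde P\in I_k\otimes\C_p$ agree with $P$ on the primitive vectors of $\cO_p^2$. We obtain classical forms
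\[\phi_k(g)(P)=\mu_k(g)(\tilde P)\quad(k\in\Ucl),\qquad\phi_2(g)=\mu_2(g)(\mathbf 1_{\cO_p}),\]
of levels $N$ and $Np$ respectively.

\begin{prop}\label{family}
There is a $\Lambda$-adic form $\mu$ with $T_v\mu=a_v(k)\mu$ for $v\nmid Np$, such that $\phi_k$ is a non-zero newvector of $\Pi_k$ for every $k\in\Ucl\cup\{2\}$. The measures $\mu_2(z)$ have total mass zero.
\end{prop}

\begin{proof}
For a ball $b\subset\mathbb P^1(F_p)$, that is, an oriented edge of the tree, let $I(b)\subset I$ consist of the functions supported on $b$. Let $S$ be the compact $\Lambda$-module of equivariant systems $\mu_{z,b}\in\Hom_\Lambda(I(b),\Lambda)$. Define $(\mathbf U\mu)_{z,b}=\sum_{b'}\mu_{z,b'}$, where $b'$ runs over the maximal proper sub-balls of $b$. The $\Lambda$-adic forms are the fixed points of $\mathbf U$ in $S[1/p]$.

For $k\in\Ucl\cup\{2\}$, restriction to polynomials maps the fibre of $S[1/p]$ at $k$ onto the classical forms of weight $k$ and level $Np$. On the kernel $\mathbf U^n$ tends weakly to zero, because the $\mu_{z,b}$ are uniformly bounded and continuous functions are uniform limits of locally polynomial ones. This is the mechanism of Hida's control theorem \cite{Hi1}: the ordinary part of $S[1/p]$ is finite free over the principal ideal domain $\Lambda[1/p]$, and its fibre at such a $k$ is the classical ordinary part.

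The conditions $\mathbf U=1$ and $T_v=a_v(k)$ cut out the ordinary stabilization of the newvector of $\Pi_k$. So they cut out a line in each of these infinitely many fibres, and therefore a saturated submodule of rank one. A generator $\mu$ of this submodule is non-zero in every fibre. For $k>2$ the underlying smooth principal series is irreducible, so $\phi_k\neq0$. For $k=2$ it maps onto a twist of the Steinberg representation, so the constants are killed.
\end{proof}

Let $X/F$ be the Shimura curve obtained from $(B,R)$ by interchanging the invariants at $p$ and at one real place. Fix a non-constant morphism $\pi_E:X\to E$ over $F$ sending the Hodge class to torsion. Let $\K$ be the unramified quadratic extension of $F_p$, let $\mathcal H_p$ be the $p$-adic upper half plane of $F_p$, and let $B^+\subset B^\times$ consist of the elements whose norm has even valuation at $p$. We use the following form of the theorems of \v Cerednik-Drinfeld and Manin-Drinfeld; see \cite{BD1} and \cite{Mo1}.

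\begin{itemize}
\item[(a)] Over $\K$ we have $X=B^+\backslash(\mathcal H_p\times Z)$, compatibly with the Hecke operators.
\item[(b)] Let $K\subset B$ be a quadratic extension of $F$ in which $p$ is inert, and let $\tau$ be a fixed point of $K^\times$. Then $(\tau,z)$ is a CM point, defined over the ring class field of the order that is maximal at $p$ and equals $K\cap z\hat Rz^{-1}$ elsewhere. The Galois action is given, through class field theory, by left multiplication by $\hat K^\times$ on $z$.
\item[(c)] The character group of the torus uniformizing the Jacobian of $X$ is a lattice in the space of harmonic cocycles, and the Abel-Jacobi map is given by multiplicative integrals. The monodromy pairing is $\langle\phi,\phi\rangle=\sum\phi(g)^2/w(g)$, where $g$ runs over the class set of level $Np$ and $w(g)$ is the order of its unit group modulo $\cO_F^\times$.
\end{itemize}

The pull-back under $\pi_E$ of the generator of the character group of the Tate curve is a Hecke eigenvector. By multiplicity one, we may scale $\mu$ so that it equals $\phi_2$. Then
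\begin{equation}\label{AJ}
\pi_E(\tau,z)-\pi_E(\tau',z)=\Phi_{\rm Tate}\Big(\times\hspace{-1.05em}\int\frac{x-\tau y}{x-\tau'y}\,d\mu_2(z)\Big).
\end{equation}
Since $\pi_E\circ\pi_E^\vee=\deg\pi_E$, we also have
\begin{equation}\label{degree}
\langle\phi_2,\phi_2\rangle=\deg(\pi_E)\ord_p(q_E).
\end{equation}
For $v\in{\rm M}_2(F_p)$ of trace zero, let $\gerq_v$ be the quadratic form $w\mapsto\det(w,vw)$.

\begin{prop}\label{deriv}
Let $v\in\GL_2(\cO_p)$ have trace zero and generate a field, and let $\tau\in\K$ be a fixed point of $v$. The analytic function $k\mapsto\mu_k(z)(\eta_k\circ\gerq_v)$ vanishes at $k=2$, and its derivative there is $\frac12\Tr_{\K/\Q_p}\log_E\pi_E(\tau,z)$.
\end{prop}

\begin{proof}
For any $\tau\in\K\setminus F_p$ put $\varphi_\tau(x,y)=\eta(\Nm_{\K/F_p}(x-\tau y))$. This lies in $I$ and specializes to $1$ at $k=2$, so $\mu(z)(\varphi_\tau)$ vanishes at $2$. Let $G(\tau,z)$ be its derivative at $2$. The form $\gerq_v$ is a unit multiple of $\Nm_{\K/F_p}(x-\tau y)$, so it suffices to compute $G$.

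For $\gamma\in B^+$, the functions $\gamma\varphi_\tau$ and $\varphi_{\gamma\tau}$ differ by a factor in $\Lambda$ with value $1$ at $k=2$. Because of the vanishing at $2$, it follows that $G$ is $B^+$-invariant, and likewise that $T_vG=a_v(2)G$.

The logarithmic derivative of $\eta$ at $2$ is $\frac12{\rm Log}\circ\Nm$ for some branch ${\rm Log}$ of the logarithm. Dividing $\varphi_\tau-\varphi_{\tau'}$ by $k-2$ gives
\[G(\tau,z)-G(\tau',z)=\frac12\int{\rm Log}\,\Nm_{\K/\Q_p}\frac{x-\tau y}{x-\tau'y}\,d\mu_2(z).\]
Take $\tau'=\gamma\tau$ with $\gamma\in B^+$ fixing $z$. The left side vanishes. The integral in \eqref{AJ} is a power of $q_E$, and it is non-trivial for some $\gamma$ and $z$ because the monodromy pairing is non-degenerate. Hence ${\rm Log}=\log_{q_E}$.

By \eqref{AJ}, the difference $G-\frac12\Tr\log_E\circ\,\pi_E$ is now independent of $\tau$. It is a function on the set of geometric components of $X$, with Hecke eigenvalues $a_v(2)$. The eigenvalues of $T_v$ on such functions have absolute value $\Nm(v)+1$, so the difference is zero.
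\end{proof}

\subsection{A limit formula}

In this subsection we assume $a_p=1$. For a representation $\rho$ that is a sum of Dirichlet characters or is induced from a quadratic field, and for $k\in\Ucl\cup\{2\}$, put
\[\cL(\rho,k)=\cond(\rho)^{(k-1)/2}L(f_k,\rho,k/2).\]
This is multiplicative in direct sums.

\begin{lem}\label{real}
There are non-zero constants $\Omega'_k$, for $k\in\Ucl\cup\{2\}$, with the following property. Let $K$ be a real quadratic field in which all primes dividing $Np$ split, and let $\gerp\mid p$. Let $\chi$ be a ring class character of $K$ of order $2$ or $4$, unramified above $p$ and trivial at the places dividing $N\infty$, whose image is generated by $\chi(\gerp)$. Put $\rho=\Ind\chi$ and suppose that $\cL(\rho,2)\neq0$. Then
\[\lim_{k\to2}\frac{\cL(\rho,k)}{\Omega'_k}=|1-\chi(\gerp)|^2\,\frac{\cL(\rho,2)}{\Omega'_2}\in\Q^{\times2}.\]
\end{lem}

\begin{proof}
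The character $\chi$ is primitive for the order of discriminant $D=\cond(\rho)$. Fix $r$ with $r^2\equiv D\bmod4Np$. Each narrow class contains a primitive form $\gerq=[a,b,c]$ with $Np\mid a$ and $b\equiv r\bmod2Np$, unique up to $\Gamma_0(Np)$. After a translation we may assume $p\mid c$. Let $\gamma_\gerq$ be its fundamental automorph, and put
\[\mathcal C_\chi(k)=\sum_\gerq\chi(\gerq)\int_\infty^{\gamma_\gerq\infty}f_k(z)\gerq(z,1)^{k/2-1}dz.\]
The explicit Waldspurger formula (\cite[Theorem 1.8]{CST}; compare \cite{Po}) gives
\begin{equation}\label{popa}
\mathcal C_\chi(k)\,\mathcal C_{\bar\chi}(k)=C'_k\,\cL(\rho,k),
\end{equation}
with $C'_k\neq0$ independent of $K$ and $\chi$. The substitution $[a,b,c]\mapsto[-a,b,-c]$ preserves $\chi$, and $k/2-1$ is even. So only the part of the modular symbol of $f_k$ that is fixed by $\smallmat{-1}001$ contributes. We denote this part by $\mathbf I_k$.

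By Greenberg-Stevens \cite{GS}, in the form given in \cite[\S1]{BD2}, there are non-zero periods $\Omega_k$ and bounded measures $\nu\{x,y\}$ on the primitive vectors of $\Z_p^2$, for $x,y\in\mathbb P^1(\Q)$, with two properties. First, $\int P\,d\nu\{x,y\}=\mathbf I_k\{x,y\}(P)/\Omega_k$ for $k\in\Ucl$ and $P$ homogeneous of degree $k-2$. Second, the image of $\nu\{x,y\}$ on $\mathbb P^1(\Q_p)$ gives the ball $p^i\Z_p$ the rational mass $\mathbf I_2\{x/p^i,y/p^i\}/\Omega_2$.

Put $J(\gerq)=\mathbf I_2\{\infty,\gamma_\gerq\infty\}/\Omega_2\in\Q$ and $\theta=\sum\chi(\gerq)J(\gerq)=\mathcal C_\chi(2)/\Omega_2$. We have $\gerq\equiv bxy\bmod p$. So, as $k\to2$, the function $\gerq^{k/2-1}$ converges uniformly to the characteristic function of the inverse image of $\Z_p\setminus p\Z_p$. Its integral therefore tends to $J([a,b,c])-J([ap,b,c/p])$. The classes of these two forms differ by a fixed prime above $p$, which we may take to be $\gerp$. Hence
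\[\lim_{k\to2}\mathcal C_\chi(k)/\Omega_k=(1-\bar\chi(\gerp))\,\theta.\]
With \eqref{popa} and $\Omega'_k=\Omega_k^2/C'_k$, this proves the equality in the statement, the common value being $|1-\chi(\gerp)|^2|\theta|^2$.

If $\chi$ is quadratic, this value is $(2\theta)^2$. Suppose that $\chi$ has order $4$. The Atkin-Lehner involution shows that $J([cNp,b,a/Np])=\pm J(\gerq)$, with a sign independent of $\gerq$. The class of the form on the left is $\mathfrak n\gerq^{-1}$, for a fixed ideal $\mathfrak n$ of norm $Np$, and $\chi(\mathfrak n)=\pm i$. So $\theta=\pm i\bar\theta$. Thus $\theta\in(1\pm i)\Q$, and $2|\theta|^2$ is a square.
\end{proof}

\begin{thm}\label{limit}
Suppose that $a_p=1$ and that $E$ has root number $-1$. Let $\delta$ be the discriminant of a real quadratic field $F$ in which $p$ is inert and the prime factors of $N$ split, with $L(E,\chi_\delta,1)\neq0$. Then there is $P\in E(\Q)\otimes\Q$ such that
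\[\lim_{k\to2}\frac{\cL(1,k)}{(k-2)^2\cL(\chi_\delta,k)}=\log_E(P)^2,\qquad\hat h(P)=\frac{L'(E,1)}{8\ord_p(q_E)\,\cL(\chi_\delta,2)}.\]
\end{thm}

\begin{proof}
\emph{Step 1: auxiliary characters.} We choose quadratic characters $\psi$ and $\psi'$ of $F$, both unramified and non-trivial at $p$. The first is trivial at the places dividing $N\delta\infty$. The second is totally odd, and trivial at the places dividing $N$ or the conductor of $\psi$. The curve $E/F$ has root number $-1$, and both twists have root number $+1$. By \cite{FH} we may assume that $L(E/F,\psi,1)$ and $L(E/F,\psi',1)$ are non-zero.

The image of $\rho=\Ind_F^\Q\psi$ lies in the dihedral group of order $8$. The representation is trivial at the places dividing $N\infty$. Frobenius at $p$ is a rotation of order $4$, and the inertia group at a prime dividing $\delta$ contains a reflection. So $\det\rho$ cuts out a real quadratic field, and $\rho$ is induced from a quartic character of that field to which Lemma \ref{real} applies.

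Choose two further discriminants $\delta_1\neq\delta_2$ with the same properties as $\delta$. The lemma also applies to the sum of any two of $\chi_\delta,\chi_{\delta_1},\chi_{\delta_2}$. Omitting $k$ from the notation, we have
\[\frac{\cL(\rho)}{\cL(\chi_\delta)^2}=\frac{\cL(\rho)\,\cL(\chi_{\delta_1}\oplus\chi_{\delta_2})}{\cL(\chi_\delta\oplus\chi_{\delta_1})\,\cL(\chi_\delta\oplus\chi_{\delta_2})}.\]
All these values are non-zero for $k$ near $2$. The factor $|1-\chi(\gerp)|^2$ is $2$ for $\rho$ and $4$ for the three sums. So there is $s\in\Q^\times$ with
\begin{equation}\label{square}
\lim_{k\to2}\frac{\cL(\rho,k)}{\cL(\chi_\delta,k)^2}=\frac{\cL(\rho,2)}{2\,\cL(\chi_\delta,2)^2}=s^2.
\end{equation}

\emph{Step 2: two toric periods.} We use \S\ref{quat} over $F$. Let $K_1$ and $K_2$ be the CM extensions of $F$ cut out by $\psi'$ and $\psi\psi'$. The primes dividing $N$ split in both, while $p$ is inert in $K_1$ and split in $K_2$. Let $\chi_1$ be the trivial character of $K_1$, and let $\chi_2=\psi\circ\Nm_{K_2/F}$. The conductors of $\psi$ and $\psi'$ are coprime. So $\chi_2$ is unramified, and the absolute discriminants satisfy $D_{K_2}/D_{K_1}=\cond(\rho)/\delta$. Moreover
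\begin{equation}\label{factor}
\begin{split}
L(f_k/K_1,\chi_1,\cdot)&=L(f_k,\cdot)\,L(f_k,\chi_\delta,\cdot)\,L(f_k/F,\psi',\cdot),\\
L(f_k/K_2,\chi_2,\cdot)&=L(f_k,\rho,\cdot)\,L(f_k/F,\psi',\cdot).
\end{split}
\end{equation}

Embed $K_i$ in $B$ and choose $g_i\in\hat B^\times$ with $g_i^{-1}\hat\cO_{K_i}g_i\subset\hat R$. For $i=2$ we require this conjugate to be diagonal at $p$. Choose $v_i\in K_i$ of trace zero over $F$ and a unit at $p$, and let $\gerq_i$ be the quadratic form attached to the $p$-component of $g_i^{-1}v_ig_i$. Let $u_i$ be the product of $[\cO_{K_i}^\times:\cO_F^\times]$ and the order of the kernel of $\Pic(\cO_F)\to\Pic(\cO_{K_i})$. With $t$ running over $\hat K_i^\times/K_i^\times\hat F^\times\hat\cO_{K_i}^\times$, and $\tau$ a fixed point of $K_1^\times$, put
\[\cP_i(k)=\frac1{u_i}\sum_t\chi_i(t)\,\phi_k(tg_i)\big((\Nm\gerq_i)^{k/2-1}\big)\qquad(k\in\Ucl),\]
\[y=\frac1{u_1}\sum_t\pi_E(\tau,tg_1)\in E(K_1)\otimes\Q,\qquad\beta=\frac1{u_2}\sum_t\chi_2(t)\phi_2(tg_2)\in\Q.\]
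In this situation the explicit Waldspurger and Gross-Zagier formulas of Cai-Shu-Tian \cite[Theorems 1.5, 1.8 and 1.10]{CST} read
\begin{gather}
\cP_i(k)^2=C_k\Nm(v_i^2)^{k/2-1}\sqrt{D_{K_i}}\,L(f_k/K_i,\chi_i,k/2),\label{W}\\
\frac{4\hat h(y)}{\deg\pi_E}=C_0\sqrt{D_{K_1}}\,L'(E/K_1,1),\qquad\frac{\beta^2}{\langle\phi_2,\phi_2\rangle}=C_0\sqrt{D_{K_2}}\,L(E/K_2,\chi_2,1).\label{GZ}
\end{gather}
Here $C_k\neq0$ is independent of $i$. Up to a constant, the factor $\Nm(v_i^2)^{k/2-1}$ is the self-pairing of the archimedean test vector. The number $C_0^{-1}$ is $(8\pi^2)^2$ times the Petersson norm of the Hilbert newform of $E/F$, and $4\hat h$ is the height relative to $K_1$.

In particular $\beta\neq0$. Combining \eqref{degree}, \eqref{factor} and \eqref{GZ} gives
\begin{equation}\label{hy}
\hat h(y)=\frac{\beta^2}{4\ord_p(q_E)}\cdot\frac{L'(E,1)\,\cL(\chi_\delta,2)}{\cL(\rho,2)}.
\end{equation}
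If $y\neq0$, then $E(K_1)$ has rank one \cite{Ne}. In that case $L'(E,1)\neq0$, so $E(\Q)$ is infinite by Gross-Zagier. Hence $y\in E(\Q)\otimes\Q$ in all cases.

\emph{Step 3: the limit.} For $i=1$ we may choose the embedding so that $g_1$ and the representatives $t$ are trivial at $p$. The test function is then $\eta_k\circ\gerq_1$. As $[\K:\Q_p]=4$ and $\log_E(y)\in\Q_p$, Proposition \ref{deriv} gives
\[\lim_{k\to2}\cP_1(k)/(k-2)=2\log_E(y).\]
For $i=2$, the form $\gerq_2$ is a unit multiple of $xy$. So the test function converges, uniformly on primitive vectors, to
\[\mathbf 1_{\cO_p}-\mathbf 1_{p\cO_p}=\mathbf 1_{\cO_p}-\smallmat p001\mathbf 1_{\cO_p}.\]
The matrix $\smallmat p001$ corresponds to a prime of $K_2$ above $p$, at which $\chi_2$ takes the value $\psi(p)=-1$. Hence $\lim\cP_2(k)=2\beta$. Since $\Nm(v_i^2)^{k/2-1}\to1$, equations \eqref{factor} and \eqref{W} yield
\begin{equation}\label{ly}
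\lim_{k\to2}\frac{\cL(1,k)\,\cL(\chi_\delta,k)}{(k-2)^2\,\cL(\rho,k)}=\frac{\log_E(y)^2}{\beta^2}.
\end{equation}
Put $P=sy/\beta$. Multiplying \eqref{ly} and \eqref{hy} by \eqref{square} gives the two assertions.
\end{proof}

\subsection{Global points associated to the Saito-Kurokawa lifting}

We drop the assumption $a_p=1$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $T'$ be a companion of $T$, with $D_{T'}=\delta D_T$. The twist of $E$ by $\chi_T$ and the discriminant $\delta$ satisfy the hypotheses of Theorem \ref{limit}. The Hida family of this twist consists of the newforms attached to $f_k\otimes\chi_T$. Its isomorphism with $E$ over $K_T$ identifies its rational points with $E(K_T)^-$, preserves $\hat h$ and $q_E$, and preserves the logarithm up to sign. Let $P\in E(K_T)^-\otimes\Q$ be the resulting point. Since $\varepsilon_k\to0$, Proposition \ref{compare} gives
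\[\lim_{k\to2}\frac{A_T(k)^2}{(k-2)^2}=A_{T'}(2)^2\log_E(P)^2.\]
The function $A_T$ is analytic. So it vanishes at $2$, and its derivative there is $\log_E(Q_T)$ with $Q_T=\pm A_{T'}(2)P$. This point is unique because $\log_E$ is injective on $E(K_T)\otimes\Q$. The formula for $\hat h(P)$ gives \eqref{height}, and the criterion follows because $L(\chi_T,0)L(\chi_T,1)\neq0$.

Theorem \ref{main2} now follows from \eqref{height}, \eqref{normal} and Theorem \ref{zeros}.
\end{proof}

\begin{cor}
In the setting of Theorem \ref{main2}, fix a fundamental discriminant $e>1$ with $\chi_e(p)=a_p$, with $\chi_e(\ell)=w_\ell$ for $\ell\mid N$, and with $L(E,\chi_e,1)\neq0$. Fix a parametrization $X_0(Np)\to E$ sending $\infty$ to $0$. Let $y_T$ be the sum of the images of a Galois orbit of Heegner points of discriminant $e\gerd_T$, weighted by the genus character of $(e,\gerd_T)$. There is $c\in\Q^\times$, independent of $T$, such that $Q_T=\pm c\,n_T\,y_T$. In particular the $Q_T$ have bounded denominators.
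\end{cor}

\begin{proof}
Such an $e$ exists by \cite{FH}. By \cite[Theorem 1.1]{CST}, $\hat h(y_T)$ is a fixed non-zero multiple of $\sqrt{|\gerd_T|}L'(E,\chi_T,1)$. So $\hat h(Q_T)=c^2n_T^2\hat h(y_T)$ for a fixed real $c>0$. By Kolyvagin's theorem, $y_T$ spans $E(K_T)^-\otimes\Q$ whenever it is non-zero. This gives the formula. By \cite{FH} there is $T$ with $n_Ty_T\neq0$, so $c$ is rational.
\end{proof}

\begin{rmk}\label{primitive}
By Elkies \cite{El} there is a prime $\ell\nmid6Np$ with $a_\ell=0$. By \cite{FH} there are infinitely many $\gerd$ divisible by $\ell$ that satisfy the local conditions of Theorem \ref{main2} and have $L'(E,\chi_\gerd,1)\neq0$. A primitive $T$ with $D_T=|\gerd|\ell^2$ then has $Q_T=0$, although $L'(\SK(f),\chi_T,1)\neq0$. So the criterion in \cite[Theorem 1.1]{LN} needs the hypothesis $n_T\neq0$, under which it is proved in \cite[Theorem 4.5]{LN}.
\end{rmk}

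\subsection{Global points associated to the Yoshida lifting}\label{yoshida}

We place ourselves in the setting of Theorem \ref{main3}, and use \S\ref{quat} with $F=\Q$ and $B$ of discriminant $N^-$. Let $\xi$ be a non-zero $\Z$-valued eigenform on $B^\times\backslash\hat B^\times/\hat R^\times$ attached to $E'$. Choose representatives $g_i$ of this class set that are trivial at $p$. Let $I_{ij}=B\cap g_i\hat Rg_j^{-1}$, with norm $n_{ij}$, and put $R_i=I_{ii}$.

For $x=(x_1,x_2)\in I_{ij}^2$, let $T(x)$ be the Gram matrix of the reduced norm divided by $n_{ij}$, and put $v(x)=(x_1\bar x_2-x_2\bar x_1)/n_{ij}$. Then $v(x)^2=-D_{T(x)}$. For $k\in\Ucl$, the Yoshida lift \cite{Yo,HN} is the Siegel modular form of weight $k/2+1$ on $\Gamma_0^2(N)$ given by
\[Y_k=\sum_{i,j}\frac{\xi(g_j)}{|R_i^\times||R_j^\times|}\sum_{x\in I_{ij}^2}\phi_k(g_i)\big(\gerq_{v(x)}^{k/2-1}\big)\,q^{T(x)}.\]

\begin{proof}[Proof of Theorem \ref{main3}]
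Let $T(x)=T$. The element $x_1\bar x_2/n_{ij}\in R_i$ has discriminant $-D$. So $\sqrt{-D}\mapsto v(x)$ defines an embedding $\iota:\cO\to R_i$. Let $\tau_\iota$ be the fixed point of $v(x)$ corresponding to its eigenvalue $\sqrt{-D}\in\K$. As $p$ is inert in $K$ and prime to $D$, Proposition \ref{deriv} applies to each term of $Y_T(k)$. Thus $Y_T$ is analytic and vanishes at $2$, with derivative $\frac12\Tr_{\K/\Q_p}\log_E(y_T)$, where now
\[y_T=\sum_{i,j}\frac{\xi(g_j)}{|R_i^\times||R_j^\times|}\sum_{T(x)=T}\pi_E(\tau_\iota,g_i)\in E(H)\otimes\Q.\]
The completion of $H$ at $p$ is $\K$. Let $\sigma\in{\rm Gal}(H/\Q)$ induce its Frobenius. Then $\sigma\circ\log_E=a_p\log_E\circ\,\sigma$, so the first assertion holds with
\[Q_T=\tfrac12(y_T+a_p\sigma y_T).\]

Now let $T$ be primitive. Then $\Z x_1+\Z x_2=\iota(\mathfrak a)x_1$, where $\mathfrak a$ is an invertible $\cO$-ideal that depends only on $T$ and represents its class. Comparing norms shows that $\iota(\mathfrak a)x_1R_j=I_{ij}$. Conversely, given $i$ and $\iota:\cO\to R_i$, this equation can be solved for exactly one $j$, with $|R_j^\times|$ choices of $x_1$, and each choice determines $x_2$. Let $t_T$ be an idele generating $\mathfrak a^{-1}$. We obtain
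\[y_T=\sum_i\frac1{|R_i^\times|}\sum_{\iota:\cO\to R_i}\xi(\iota(t_T)g_i)\,\pi_E(\tau_\iota,g_i).\]

Multiply by $\chi(T)$ and sum over the classes $T$. If $\iota$ extends to a larger order, its contribution factors through the class group of that order, and so it vanishes because $\chi$ is primitive. By Eichler's theory, the classes of optimal embeddings form $2^{\omega}$ free $\Pic(\cO)$-orbits, where $\omega$ is the number of primes dividing $N$. The Atkin-Lehner involutions permute these orbits transitively. As $\xi$ and $\pi_E$ have the same signs, all orbits contribute equally. Fix one optimal pair $(\iota,g)$, and regard $\chi$ as an idele class character with $\chi(t_T)=\chi(T)$. Then
\[\sum_T\chi(T)y_T=\frac{2^\omega}{|\cO^\times|}\,\beta_\chi P_\chi,\]
where, with $t$ running over $\Pic(\cO)$,
\[\beta_\chi=\sum_t\chi(t)\xi(\iota(t)g),\qquad P_\chi=\sum_t\bar\chi(t)\pi_E(\tau_\iota,\iota(t)g).\]
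By \cite[Theorems 1.2 and 1.5]{CST}, there are $C_1,C_2>0$, independent of $\cO$ and $\chi$, with
\[|\beta_\chi|^2=C_1|\cO^\times|^2\sqrt D\,L(E'/K,\chi,1),\qquad\hat h(P_\chi)=C_2|\cO^\times|^2\sqrt D\,L'(E/K,\chi,1).\]
Since $L(E/K,\chi,1)=0$, the product of these two $L$-values is $L'(Y,\chi,1)$. It remains to show that, when $\beta_\chi P_\chi\neq0$,
\begin{equation}\label{last}
\hat h\big(\tfrac12(P_\chi+a_p\sigma P_\chi)\big)=\tfrac12e_\chi\,\hat h(P_\chi).
\end{equation}

If $\chi^2\neq1$, then $P_\chi$ and $\sigma P_\chi$ lie in distinct eigenspaces of ${\rm Gal}(H/K)$. They are orthogonal and have the same height, which gives \eqref{last}.

If $\chi^2=1$, write $\Ind\chi=\chi_1\oplus\chi_2$ with $\chi_1(p)=a_p$ and $\chi_2(p)=-a_p$. As $\beta_\chi\neq0$, the function $L(E',\chi_1,s)$ has root number $+1$. Since the Atkin-Lehner signs at $N$ agree, $L(E,\chi_1,s)$ has root number $-a_p\chi_1(p)=-1$. As $P_\chi\neq0$, it follows that $L(E,\chi_2,1)\neq0$. By Kolyvagin's theorem $P_\chi$ lies in the $\chi_1$-eigenspace. Hence $\sigma P_\chi=a_pP_\chi$, and \eqref{last} holds in this case too.
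\end{proof}

\begin{thebibliography}{BDGR}

\bibitem[BM]{BM} E. M. Baruch, Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007); arXiv:math/0301115.

\bibitem[BDGR]{BDGR} L. Beneish, H. Darmon, L. Gehrmann, M. Roset, \emph{The Gross-Kohnen-Zagier theorem via $p$-adic uniformization}, arXiv:2403.18688.

\bibitem[BD1]{BD1} M. Bertolini, H. Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik-Drinfeld uniformization}, Invent. Math. 131 (1998).

\bibitem[BD2]{BD2} M. Bertolini, H. Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. 168 (2007).

\bibitem[BD3]{BD3} M. Bertolini, H. Darmon, \emph{The rationality of Stark-Heegner points over genus fields of real quadratic fields}, Ann. of Math. 170 (2009).

\bibitem[CST]{CST} L. Cai, J. Shu, Y. Tian, \emph{Explicit Gross-Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014).

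\bibitem[CV]{CV} D. Casazza, C. de Vera-Piquero, \emph{$p$-adic families of $\mathfrak d$-th Shintani liftings}, arXiv:1912.05655.

\bibitem[CG]{CG} F. Cl\'ery, V. Gritsenko, \emph{Siegel modular forms of genus $2$ with the simplest divisor}, Proc. London Math. Soc. 102 (2011); arXiv:0812.3962.

\bibitem[DT]{DT} H. Darmon, G. Tornar\'\i a, \emph{Stark-Heegner points and the Shimura correspondence}, Compos. Math. 144 (2008).

\bibitem[Di]{Di} D. Disegni, \emph{On the $p$-adic Birch and Swinnerton-Dyer conjecture for elliptic curves over number fields}, Kyoto J. Math. 60 (2020).

\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[El]{El} N. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. 89 (1987).

\bibitem[FH]{FH} S. Friedberg, J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).

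\bibitem[GR]{GR} L. Gehrmann, G. Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}, Compos. Math. 158 (2022).

\bibitem[GS]{GS} R. Greenberg, G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).

\bibitem[Hi1]{Hi1} H. Hida, \emph{On $p$-adic Hecke algebras for $\GL_2$ over totally real fields}, Ann. of Math. 128 (1988).

\bibitem[Hi2]{Hi2} H. Hida, \emph{On $\Lambda$-adic forms of half integral weight for ${\rm SL}(2)_{/\Q}$}, London Math. Soc. Lecture Note Ser. 215 (1995).

\bibitem[HN]{HN} M.-L. Hsieh, K. Namikawa, \emph{Bessel periods and the non-vanishing of Yoshida lifts modulo a prime}, Math. Z. 285 (2017).

\bibitem[Ko1]{Ko1} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine Angew. Math. 333 (1982).

\bibitem[Ko2]{Ko2} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985).

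\bibitem[LN]{LN} M. Longo, M.-H. Nicole, \emph{The Saito-Kurokawa lifting and Darmon points}, arXiv:1201.3515.

\bibitem[Mo1]{Mo1} C. P. Mok, \emph{Heegner points and $p$-adic $L$-functions for elliptic curves over certain totally real fields}, Comment. Math. Helv. 86 (2011).

\bibitem[Mo2]{Mo2} C. P. Mok, \emph{On a theorem of Bertolini-Darmon about rationality of Stark-Heegner points over genus fields of real quadratic fields}, arXiv:1801.09285.

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, London Math. Soc. Lecture Note Ser. 320 (2007).

\bibitem[Po]{Po} A. Popa, \emph{Central values of Rankin $L$-series over real quadratic fields}, Compos. Math. 142 (2006).

\bibitem[Ra]{Ra} N. Ramsey, \emph{$p$-adic interpolation of square roots of central $L$-values of modular forms}, arXiv:1211.0561.

\bibitem[Wa1]{Wa1} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981).

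\bibitem[Wa2]{Wa2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).

\bibitem[Yo]{Yo} H. Yoshida, \emph{Siegel's modular forms and the arithmetic of quadratic forms}, Invent. Math. 60 (1980).

\end{thebibliography}

\end{document}
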